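\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sig}{\sigma}
\newcommand{\rank}{\operatorname{rank}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{T}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{Rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Small relative corank]{Irreducible representations of braid groups
of small relative corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be an irreducible representation of the braid group $B_n$, of any
dimension $r$ and over any field. Put $A_i=\rho(\sig_i)-1$, and let $\ell$ be
the largest integer with $A_1A_3\cdots A_{2\ell-1}\neq0$. We prove that
$\rank(A_1)/r$ is bounded above and below by absolute constant multiples of
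$\ell/n$. The lower bound is asymptotically sharp as $\ell/n\to0$. Hence a
generator can have an eigenspace of small relative codimension only if $\rho$
satisfies an exact polynomial identity of small degree. We also classify the
transitive actions of $B_n$, of any degree, in which a generator moves less
than a certain fixed proportion of the points.
\end{abstract}
\maketitle

\section{Introduction.}

Formanek \cite{form} determined the irreducible complex representations of the
braid group $B_n$ of dimension less than $n$. His method was to find a large
eigenspace of a standard generator $\sig_i$. This led Sysoeva \cite{sys} to
study the \emph{corank} $\rank(\rho(\sig_i)-1)$ of a representation $\rho$ in
its own right. For large $n$, an irreducible representation of corank $1$ is
one-dimensional or a composition factor of a specialized Burau representation
(\cite{form}, Theorem 10). One of corank $2$ is a specialization of the
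representation of Tong, Yang and Ma \cite{sys,tym}. Later work treats
dimension $n$ \cite{sys1,flsv}, dimension $n+1$ and corank $3$ \cite{sys2},
and unitary representations of dimension $O(n)$ \cite{lr}.

All of this work bounds the dimension or the corank. We ask what a large
eigenspace implies when only their \emph{ratio} is bounded. Two numbers enter
the answer.

\begin{defi}
Let $\rho:B_n\to GL_r(F)$ be a representation over a field $F$, and write
$A_i=\rho(\sig_i)-1$. The {\bf relative corank} of $\rho$ is
$\delta=\rank(A_1)/r$. The {\bf level} of $\rho$ is the largest $\ell\le n/2$
such that $A_1A_3\cdots A_{2\ell-1}\neq0$.
\end{defi}

\begin{Rem}
Tensoring with a one-dimensional representation turns any eigenvalue in $F$
into $1$, so our results apply to every eigenspace. The level plays the role of
the degree of a polynomial functor (compare \cite{ps}). The Burau and
Tong--Yang--Ma representations have level $1$, and the Lawrence--Krammer
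representation has level $2$. The word has a different meaning in \cite{lr}.
\end{Rem}

The Main Theorem (Theorem \ref{T:main}) says that the two numbers determine
each other up to constants. There are absolute constants $c,C>0$ such that
every non-trivial irreducible representation satisfies
$$
c\,\frac{\ell}{n}\le\delta\le\frac{3\ell}{n-1}
\qquad\text{and}\qquad
\delta\ge\Bigl(1-\frac{C}{\log(n/\ell)}\Bigr)\frac{\ell}{n}.
$$
The dimension and the field are arbitrary. The lower bounds are the substance
of the theorem. They pass from the statement that $\sig_1$ fixes \emph{most}
of the space to an identity that holds on \emph{all} of it.

For example, linear algebra alone gives a common fixed vector for about
$1/\delta$ of the generators. For small $\delta$ we get one for about
$(1-2\delta)n$ consecutive generators (Corollary \ref{cor:fix}). We also get a
form of Formanek's theorem with no hypothesis on the dimension: for large $n$,
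the only non-trivial irreducible complex representations with
$\delta\le(2-\varepsilon)/n$ are the Burau representations and their
composition factors (Corollary \ref{cor:burau}). In general, small relative
corank does not bound the dimension. For each $n$ there are irreducible
representations of arbitrarily large dimension with $\delta\le 9/(n-1)$
(Remark \ref{Rem:ex}).

The same method applies to permutation representations, which Artin and Lin
classified in small degree (see \cite{lin}). There it gives a complete answer
(Theorem \ref{T:act}). Suppose that $B_n$ acts transitively on a finite set
and that $\sig_1$ moves a proportion $\delta$ of the points, with $\delta$
below an absolute constant. Then the action is induced from an action of the
framed braid group $\Z^m\rtimes B_m$ with $m\le8\delta n$. If the action is
primitive, it is the action on the $m$-element sets of strings. The theorem
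holds more generally for ergodic measure preserving actions.

Our tool is a normal form for systems of disjoint arcs. It shows that the
images of all conjugates of $A_1A_3\cdots A_{2k-1}$ are spanned by the images
of a finite and well controlled set of them. Most members of this set contain
many factors $A_i$, and the others are too few to matter.

Some ingredients are known. Surgery on arcs is classical; see Hatcher
\cite{hat}. Restriction to a product of commuting subgroups is used for braid
groups by Larsen and Rowell \cite{lr}. The closest work is that of Kim and Wan
\cite{kw} on mapping class groups. They deduce the vanishing of products of
the operators $\rho(T_a)-1$, for Dehn twists $T_a$, from a bound on the
dimension. To do so they permute handles to count composition factors, and
they use the idempotence of augmentation ideals. Both ideas appear in Section
2. For finite groups, large eigenspaces and large fixed point ratios are
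studied in \cite{gs} and \cite{bg}, using the classification of finite simple
groups. We do not use it.

We do not list the irreducible representations of level $\ell\ge2$, and we have
not tried to optimize $c$, $C$ or the constant $3$.

Section 2 fixes the notation and collects some estimates. Section 3 gives the
normal form, and Section 4 proves the Main Theorem. Section 5 treats level one,
and Section 6 treats actions on sets.

\section{Notation and preliminary results}

We regard $B_n$ as the mapping class group of a disc $D$ with marked points
$p_1,\dots,p_n$ on its horizontal diameter. An \emph{arc} is an embedded path
in the interior of $D$ that joins two distinct marked points and contains no
others. The half twist about an arc $a$ is denoted $\sig_a$. The segments
$[p_i,p_{i+1}]$ are the \emph{standard arcs}, and their half twists are the
$\sig_i$.

A \emph{$k$-system} is a set $T$ of $k$ pairwise disjoint arcs; in particular
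they have no common endpoints. A marked point is \emph{free} for $T$ if it is
not an endpoint of an arc of $T$. An \emph{$m$-disc} is an embedded closed disc
$\Delta$ in the interior of $D$ with exactly $m$ marked points, all in its
interior. The braids supported in $\Delta$ form a subgroup
$B(\Delta)\cong B_m$, which is generated by half twists.

We use two standard facts.
\begin{itemize}
\item $B_n$ acts transitively on ordered $k$-systems and on ordered $N$-tuples
of disjoint $5$-discs, up to isotopy. This is the change of coordinates
principle \cite{fm}.
\item The commutator subgroup $B_5'$ is perfect and finitely generated
\cite{gl}. We fix a number $g$ of elements that generate it.
\end{itemize}

Let $V=F^r$ be the space of $\rho$. We put $A_a=\rho(\sig_a)-1$ and
$A_T=\prod_{a\in T}A_a$; the factors commute. By the first fact, the level is
the largest $k$ such that $A_T\ne0$ for one, or equivalently every,
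$k$-system $T$. We write $\kappa=\rank A_1$.

\begin{lem}\label{lem:easy}
{\rm 1)} If a group generated by $x_1,\dots,x_m$ acts linearly on $Y$, then
$(x-1)Y\subseteq\sum_i(x_i-1)Y$ for every $x$ in the group.

{\rm 2)} Let $U_1,\dots,U_m$ be subspaces of dimension $\kappa$. If $K$ is
spanned by vectors each of which lies in at least $j$ of the $U_i$, then
$\dim K\le m\kappa/j$.

{\rm 3)} Suppose the subsets of $\{1,\dots,N\}$ have non-negative weights,
which depend only on cardinality and add up to $W$. Then the subsets that
contain $\{1,\dots,h\}$ and fewer than $j$ other elements have total weight at
most $2^{h+j}W/\binom Nh$.
\end{lem}

\begin{proof}
1) The sum is an invariant subspace, and the group acts trivially on the
quotient.

2) Choose a basis of $K$ among the given vectors. Each $U_i$ contains at most
$\kappa$ basis vectors, and each basis vector lies in at least $j$ of the $U_i$.

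3) Let $w_i$ be the weight of a set with $i$ elements. The total in question is
$$
\sum_{i<j}\binom{N-h}{i}w_{h+i}
=\binom Nh^{-1}\sum_{i<j}\binom{h+i}{h}\binom{N}{h+i}w_{h+i},
$$
and $\binom{h+i}{h}\le2^{h+j}$.
\end{proof}

The next lemma lets us count composition factors although $V$ need not be
semisimple over a subgroup.

\begin{lem}\label{lem:idem}
Let $G$ be a perfect group with $g$ generators acting on $V$, and let $I$ be
the augmentation ideal of $F[G]$. Some $e\in I$ acts on $V$ as an idempotent
that is the identity on every non-trivial composition factor. For every
submodule $X$ of $V$,
$$\dim IX\le(g+1)\dim eX.$$
\end{lem}

\begin{proof}
Consider the image of $F[G]$ in $\operatorname{End}(V)$, modulo its radical.
The image of $I$ in this semisimple algebra is the product of the simple
factors that belong to non-trivial modules. So some $x\in I$ acts as the
identity on the non-trivial composition factors and as zero on the trivial
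ones. The projection onto the generalized $1$-eigenspace of $x$ is a polynomial
in $x$ without constant term. We take this polynomial for $e$. Then $\dim eX$
is the total dimension of the non-trivial composition factors of $X$.

Since $G$ is perfect, $I^2=I$. It is therefore enough to show that
$\dim Y\le(g+1)\dim eY$ for submodules with $IY=Y$. We use induction on
$\dim Y$. Let $Y_1$ be a maximal submodule of $Y\neq0$. The quotient $S=Y/Y_1$
is non-trivial. The exact sequence
$$H_1(G,S)\to Y_1/IY_1\to Y/IY=0$$
gives $\dim Y_1/IY_1\le g\dim S$, because $H_1(G,S)$ is a subquotient of
$S^g$. Applying the induction hypothesis to $IY_1$, we get
$$\dim Y\le(g+1)\dim S+(g+1)\dim e(IY_1)\le(g+1)\dim eY.\qedhere$$
\end{proof}

For a $5$-disc $\Delta_i$, let $I_i$ and $e_i$ be the ideal and the idempotent
attached to the group $G_i=B(\Delta_i)'$. Those attached to disjoint discs
commute.

\begin{lem}\label{lem:discs}
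Let $\Delta_1,\dots,\Delta_N$ be disjoint $5$-discs and let $h\le N$. Let
$V^{\rm low}$ be the sum of those joint eigenspaces of $e_{h+1},\dots,e_N$ on
which fewer than $j$ of these idempotents equal $1$. Then
$$\dim I_1\cdots I_hV^{\rm low}\le(g+1)^h\,2^{h+j}\,r\Big/\binom Nh .$$
\end{lem}

\begin{proof}
The groups $G_1,\dots,G_h$ preserve $V^{\rm low}$. Applying Lemma
\ref{lem:idem} to each in turn gives
$$\dim I_1\cdots I_hV^{\rm low}\le(g+1)^h\dim e_1\cdots e_hV^{\rm low}.$$
For $S\subseteq\{1,\dots,N\}$, let $V_S$ be the joint eigenspace on which
$e_i=1$ exactly for $i\in S$. A composition factor of $V$ over
$G_1\times\dots\times G_N$ is semisimple and isotypic over each $G_i$. So
$\dim V_S$ is the total dimension of the composition factors on which exactly
the groups $G_i$, $i\in S$, act non-trivially. Every permutation of the discs
is realized by a braid, so $\dim V_S$ depends only on $|S|$. Now use Lemma
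\ref{lem:easy}, part 3).
\end{proof}

\section{Splitting of arcs.}

All paths in this section are in general position. A \emph{crossing} is an
intersection at an interior point of an arc.

\begin{defi}
Let $T$ be a system, $a\in T$, and $p$ a free point. Let $\omega$ be an
embedded path from $p$ to an interior point $z$ of $a$. Assume that $\omega$
meets $T$ only at $z$ and contains no marked point other than $p$. Let $a'$ and
$a''$ be the arcs that follow $a$ from one of its two ends to $z$, and then
follow $\omega$ to $p$. Replacing $a$ by $a'$ or by $a''$ gives systems $T'$
and $T''$. We say that $T$ {\bf splits} into $T'$ and $T''$.

A system {\bf reduces} to a family $\mathcal F$ of systems if finitely many
successive splittings replace it by systems that all lie in $\mathcal F$.
\end{defi}

\begin{lem}\label{lem:red}
Suppose that $T$ reduces to $\mathcal F$.

{\rm 1)} $A_TV\subseteq\sum_{S\in\mathcal F}A_SV$.

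{\rm 2)} If a subgroup $H$ of $B_n$ contains no $\sig_a$ with $a\in T$, then
the same is true for some system in $\mathcal F$.
\end{lem}

\begin{proof}
It suffices to treat one splitting. A neighborhood of $a\cup\omega$ is a
$3$-disc that misses the other arcs of $T$. Its braid group is generated by
$\sig_{a'}$ and $\sig_{a''}$, and contains $\sig_a$. This proves 2). For 1),
apply Lemma \ref{lem:easy}, part 1), to the invariant subspace
$Y=A_{T\setminus\{a\}}V$.
\end{proof}

\begin{lem}[Lemma about crossings]\label{lem:cross}
Let $\Lambda$ be a finite union of disjoint embedded paths in $D$ with
connected complement. Assume that marked points occur on these paths only as
endpoints. Let $Q$ be a set of more than $2k$ marked points. Then every
$k$-system with endpoints in $Q$ reduces to systems with endpoints in $Q$ in
which each arc crosses $\Lambda$ at most once.
\end{lem}

\begin{proof}
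A \emph{middle piece} of $T$ is a part of an arc lying between two consecutive
crossings with $\Lambda$. If there are none, we are done. Otherwise, consider
embedded paths $\omega$ from a free point of $Q$ to an interior point of a
middle piece, whose interiors avoid $\Lambda$ and the marked points. Such paths
exist, because $D\setminus\Lambda$ is connected. Choose one whose interior
meets $T$ in the least possible number $s$ of points. Let $d$ be the number of
crossings of $T$ with $\Lambda$. We use lexicographic induction on $(d,s)$.

Let $z$ be the first point of $\omega$ on $T$, say on the arc $a$. Write
$\omega=\omega_0\cup\omega_1$, where $\omega_0$ ends at $z$, and split $T$
along $\omega_0$. Let $T'$ be either of the two resulting systems. Its new arc
is $a_0\cup\omega_0$, where $a_0$ and $a_1$ are the two parts into which $z$
divides $a$.

If $a_1$ crosses $\Lambda$, then $T'$ has fewer than $d$ crossings. This is
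always so when $s=0$, since then $z$ lies on a middle piece.

Suppose that $a_1$ does not cross $\Lambda$. Then $s>0$ and $T'$ has $d$
crossings. The far end of $\omega$ still lies on a middle piece of $T'$. The
marked endpoint of $a_1$ belongs to $Q$ and is free for $T'$. From this point,
follow $a_1$ to $z$ and then follow $\omega_1$. The four branches at $z$ occur
in the cyclic order $a_0,\omega_0,a_1,\omega_1$. So the new path can be pushed
off $a_0\cup\omega_0$ near $z$. Its interior then avoids $\Lambda$ and meets
$T'$ at most $s-1$ times. After deleting loops it is embedded. Hence $T'$ has
the same $d$ and a smaller $s$.
\end{proof}

Draw the vertical line through each $p_i$. Its part from $p_i$ down to the
boundary of $D$ is a \emph{lower ray}.

\begin{defi}
A system is {\bf normal} if

1) each of its arcs crosses the union of the lower rays at most once, and

2) none of its arcs meets the vertical line through a free point.

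\noindent A {\bf run} of a normal system is a maximal set of consecutive marked
points that are not free.
\end{defi}

By condition 2), both ends of an arc lie in the same run. So every run has even
size. A run of size two carries a single arc, which lies in a strip with two
marked points and is therefore isotopic to a standard arc. Condition 2) also
shows that a normal system is disjoint from every segment
$[p_i,p_{i'}]$ all of whose marked points are free.

\begin{T}\label{T:normal}
If $n>2k$, then every $k$-system reduces to normal systems.
\end{T}

\begin{proof}
Lemma \ref{lem:cross}, with $\Lambda$ the union of the lower rays, achieves
condition 1). Suppose that the vertical line through a free point $p$ is
crossed. Split along the part of this line from $p$ to a nearest crossing, and
push each new arc slightly off the line. Each new arc keeps only some of the
crossings of the old arc with vertical lines, and it loses the one at which we
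split. Thus condition 1) is preserved, and the total number of crossings with
vertical lines decreases. The process ends in normal systems.
\end{proof}

\begin{lem}\label{lem:count}
Put $C_1=2^9\exp(1)$.

{\rm 1)} Up to isotopy there are at most $C_1^k(n/k)^m$ normal $k$-systems with
at most $m$ runs.

{\rm 2)} A normal $k$-system with fewer than $j$ runs of size two has at most
$(k+j-1)/2$ runs.
\end{lem}

\begin{proof}
1) The number of choices for the set of left ends of the runs is at most
$$\sum_{i\le m}\binom ni\le(n/k)^m(1+k/n)^n\le(n/k)^m\exp(k).$$
The sizes of the runs can be chosen in at most $2^{2k}$ ways. Only the $2k$
lower rays of the endpoints are crossed, at most $k$ times in all. So the
numbers of crossings on these rays can be chosen in at most
$\binom{3k}{k}\le2^{3k}$ ways.

Cutting $D$ along all the lower rays gives a disc. In it the system becomes a
non-crossing matching of at most $4k$ given boundary points. There are at most
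$2^{4k}$ such matchings, and the matching determines the system up to isotopy.

2) If $t$ runs have size two, then the others have size at least four. So there
are at most $t+(k-t)/2$ runs.
\end{proof}

\section{For small relative corank the level is small.}

\begin{prop}\label{prop:key}
There is an absolute constant $C_0\ge3$ with the following property. Let $k,s$
be positive integers with $n\ge40k$ and $j=k-4(s-1)\ge1$. Suppose that $V$ is
spanned by the subspaces $A_TV$, where $T$ runs over the $k$-systems. Then
$$
\bigl(1-C_0^k(k/n)^s\bigr)\,r\le\Bigl(\frac{n-1}{j}+\frac{3k}{s}\Bigr)\kappa .
$$
\end{prop}

\begin{proof}
Divide the first $5b$ marked points, where $b=\lfloor n/5\rfloor$, into
\emph{blocks} of five consecutive points. Call the first $3k$ blocks
\emph{spare}. The standard arc joining the first two points of a spare block is
a \emph{spare arc}.

Let $K_1$ be the sum of the $A_SV$ over all $j$-systems $S$ of standard arcs.
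Let $K_2$ be the sum of the $A_SV$ over all sets $S$ of $s$ spare arcs. Put
$K=K_1+K_2$. A vector of $A_SV$ lies in $A_aV$ for each $a\in S$. So Lemma
\ref{lem:easy}, part 2), gives
$$\dim K\le\Bigl(\frac{n-1}{j}+\frac{3k}{s}\Bigr)\kappa.$$
It remains to prove that $\dim V/K\le C_0^k(k/n)^sr$.

\smallskip
{\it Step 1. Few systems contribute to $V/K$.}
By Theorem \ref{T:normal} and Lemma \ref{lem:red}, the space $V$ is spanned by
the $A_TV$ with $T$ normal. If $T$ has at least $j$ runs of size two, then
$A_TV\subseteq K_1$. Otherwise $T$ has at most $(k+j-1)/2$ runs, and hence at
most $k-2s+1$. By Lemma \ref{lem:count}, the number of such $T$ is at most
\begin{equation}\label{eq:few}
C_1^k(n/k)^{k-2s+1}.
\end{equation}
Fix one of them, $T=\{a_1,\dots,a_k\}$.

\smallskip
{\it Step 2. Auxiliary discs.}
All but at most $2k$ blocks consist of free points. Choose $k$ spare blocks of
this kind, with spare arcs $c_1,\dots,c_k$. Choose also $N_0=b-3k$ further
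blocks of this kind, and call them \emph{far}. Since $n\ge40k$, we have
$N_0\ge n/10$. Thin neighborhoods of the segments spanned by the far blocks are
$5$-discs disjoint from $T$. We call them the far discs.

For each $i$, join $a_i$ by a path to the segment spanned by the first three
points of the block of $c_i$. The complement of finitely many disjoint trees
and discs is connected. So these paths can be chosen one after another, with
interiors that avoid the marked points and everything chosen before. Taking
neighborhoods, we get disjoint $5$-discs $\Delta_1,\dots,\Delta_k$ that miss
the far discs and satisfy $a_i\cup c_i\subset\Delta_i$.

Write $V=V^{\rm low}\oplus V^{\rm high}$. Here $V^{\rm low}$ is the sum of those
joint eigenspaces of the idempotents of the far discs on which fewer than $j$
of them equal $1$, and $V^{\rm high}$ is the sum of the others. Both summands
are invariant under all the groups $B(\Delta_i)$.

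The space $V^{\rm high}$ lies in the sum of the images of products of $j$ of
these idempotents. Each idempotent belongs to the augmentation ideal of the
braid group of its far disc, and this group is generated by half twists about
standard arcs. Applying Lemma \ref{lem:easy}, part 1), to one disc at a time,
we get $V^{\rm high}\subseteq K_1$. Hence $A_TV^{\rm high}\subseteq K$.

\smallskip
{\it Step 3. Each system contributes little.}
Put $R_i=\rho(\sig_{a_i})-\rho(\sig_{c_i})$, and expand the product of
commuting operators
$$A_T=\prod_{i=1}^k(R_i+A_{c_i}).$$
A term with at least $s$ factors $A_{c_i}$ has its image in $K_2$. Every other
term has $h\ge k-s+1$ factors $R_i$. We have
$$R_i=\rho(\sig_{a_i}\sig_{c_i}^{-1}-1)\,\rho(\sig_{c_i}),
\qquad \sig_{a_i}\sig_{c_i}^{-1}\in B(\Delta_i)'.$$
So a term with the factors $R_{i_1},\dots,R_{i_h}$ maps $V^{\rm low}$ into
$I_{i_1}\cdots I_{i_h}V^{\rm low}$.

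Apply Lemma \ref{lem:discs} to these $h$ discs together with the far discs.
Note that $h,j\le k$ and
$$\binom{N_0+h}{h}\ge\Bigl(\frac{n}{10k}\Bigr)^h
\ge\Bigl(\frac{n}{10k}\Bigr)^{k-s+1}.$$
There are at most $2^k$ terms, so
\begin{equation}\label{eq:small}
\dim\,(A_TV+K)/K\le\bigl(80(g+1)\bigr)^k(k/n)^{k-s+1}\,r.
\end{equation}
Multiplying \eqref{eq:few} by \eqref{eq:small} gives the required bound, with
$C_0=80(g+1)C_1$.
\end{proof}

We can now compare the relative corank with the level.

\begin{T}[The Main Theorem]\label{T:main}
There are absolute constants $c,C>0$ with the following property. Let $n\ge2$,
let $F$ be a field, and let $\rho:B_n\to GL_r(F)$ be a non-trivial irreducible
representation of relative corank $\delta$ and level $\ell$. Then
$$c\,\frac{\ell}{n}\le\delta\le\frac{3\ell}{n-1}.$$
Moreover, for $1\le k\le\ell$,
\begin{equation}\label{eq:sharp}
\delta\ge\Bigl(1-\frac{C}{\log(n/k)}\Bigr)\frac kn .
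\end{equation}
\end{T}

\begin{proof}
Let $1\le k\le\ell$. The sum of the $A_TV$ over all $k$-systems is a non-zero
invariant subspace, so it equals $V$.

\smallskip
{\it The inequality \eqref{eq:sharp}.}
Put $L=\log(n/k)$. Suppose first that $L\ge L_0$, where $L_0$ is a large
absolute constant. We apply Proposition \ref{prop:key} with
$s=\lceil 2k(\log C_0)/L\rceil$. For this choice,
$$
C_0^k(k/n)^s\le\exp(-L/2),\qquad
j\ge k\Bigl(1-\frac{8\log C_0}{L}\Bigr)>0,\qquad
\frac{3k}{s}\le2L .
$$
Therefore
$$
1-\exp(-L/2)\le
\delta\,\frac nk\left(\Bigl(1-\frac{8\log C_0}{L}\Bigr)^{-1}+2L\exp(-L)\right).
$$
This gives \eqref{eq:sharp} with an absolute constant $C$. We may assume that
$C\ge L_0$, and then \eqref{eq:sharp} is trivially true for $L<L_0$.

\smallskip
{\it The lower bound $c\ell/n$.}
Put $c_0=\exp(-2C)$. By \eqref{eq:sharp}, we have $\delta\ge k/(2n)$ whenever
$k\le\min(\ell,c_0n)$. If $\ell\le c_0n$, take $k=\ell$. If $\ell>c_0n\ge1$,
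take $k=\lfloor c_0n\rfloor$, which gives $\delta\ge c_0/4$. If $c_0n<1$, then
$V=\sum_iA_iV$ gives $\delta>1/n>c_0$. In every case
$\delta\ge(c_0/4)\,\ell/n$.

\smallskip
{\it The upper bound.}
It is trivial if $n=2\ell$, so let $n>2\ell$. By Theorem \ref{T:normal} and
Lemma \ref{lem:red}, $V$ has a basis in which every vector lies in $A_TV$ for
some normal $\ell$-system $T$. A standard arc whose endpoints are both free for
$T$ is disjoint from $T$. By the definition of $\ell$, the corresponding $A_i$
kills $A_TV$. There are at most $\ell$ runs, so at most $3\ell$ standard arcs
have an endpoint that is not free. Thus each basis vector is killed by all but
at most $3\ell$ of the $A_i$. The rank of $A_i$ is at most the number of basis
vectors that it does not kill. Summing over $i$ gives $(n-1)\kappa\le3\ell r$.
\end{proof}

\begin{cor}\label{cor:fix}
For every $\varepsilon>0$ there is $\delta_0>0$, independent of $n$, $r$ and
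$F$, with the following property. If $\rho$ is irreducible of relative corank
$\delta\le\delta_0$, then its level is at most $(1+\varepsilon)\delta n$, and
the subgroup $B_m=\langle\sig_1,\dots,\sig_{m-1}\rangle$ fixes a non-zero
vector for some $m\ge n-2(1+\varepsilon)\delta n$.
\end{cor}

\begin{proof}
We may assume that $\rho$ is non-trivial. Since $\ell/n\le\delta_0/c$, the
bound on $\ell$ follows from \eqref{eq:sharp} with $k=\ell$ once $\delta_0$ is
small. Let $T$ be the $\ell$-system of standard arcs on the last $2\ell$ marked
points. Then $A_TV$ is non-zero and is killed by $A_1,\dots,A_{n-2\ell-1}$.
\end{proof}

\begin{Rem}\label{Rem:ex}
1) The factor $k/n$ in \eqref{eq:sharp} cannot be improved. Take the complex
Specht module of $S_n$ of shape $(n-\ell,\ell)$. It has level $\ell$, dimension
$\binom n\ell-\binom n{\ell-1}$ and corank
$\binom{n-2}{\ell-1}-\binom{n-2}{\ell-2}$. So
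$$\delta=\frac{\ell(n-\ell+1)}{n(n-1)}\le\frac{\ell}{n-1}.$$

2) The group $B_3$ maps onto $PSL_2(\Z)$, so it has irreducible complex
representations of arbitrarily large dimension $d$. Pull one back to the
stabilizer of $\{p_1,p_2,p_3\}$ in $B_n$ by forgetting the other strings, and
induce it to $B_n$. The result is a sum of subspaces indexed by triples of
marked points. A half twist acts trivially on a summand if its arc avoids the
triple. So the level is at most $3$. Some composition factor has dimension at
least $d$, and by the Main Theorem its relative corank is at most $9/(n-1)$.
\end{Rem}

\section{Representations of level one}

The following lemma adapts the arguments of \cite{sys}, Theorem 3.8 and Lemma
5.2, so that no assumption on the corank is needed. We write $\sig_i$ for
$\rho(\sig_i)$.

\begin{lem}\label{lem:one}
Let $n\ge4$, and let $\rho:B_n\to GL_r(\C)$ be irreducible of level $1$. Then
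$r\le n$ and $\kappa\le2$.
\end{lem}

\begin{proof}
We have $A_iA_j=0$ for $|i-j|\ge2$. Put $E_i=A_iV$. The braid relation reads
$$A_i+A_i^2+A_iA_{i+1}A_i=A_{i+1}+A_{i+1}^2+A_{i+1}A_iA_{i+1}.$$
Call this operator $H_i$. All the $H_i$ are conjugate.

\smallskip
{\it Case $H_1=0$.}
Comparing the two expressions for $A_{i+1}H_i$ and $H_iA_i$ gives
$A_{i+1}A_i^2=A_{i+1}^2A_i$. Choose a non-zero $x_1\in E_1$ with
$A_1x_1=\mu x_1$, and put $x_{i+1}=A_{i+1}x_i$. Suppose that $x_i=A_iy$ and
$A_ix_i=\mu x_i$. Then $A_{i+1}x_{i+1}=\mu x_{i+1}$, and $H_iy=0$ gives
$A_ix_{i+1}=-(1+\mu)x_i$. Also $A_jx_i=0$ for $|i-j|\ge2$. So the span of
$x_1,\dots,x_{n-1}$ is invariant and equals $V$, and $E_1=\C x_1$.

\smallskip
{\it Case $H_1\neq0$.}
The spaces $F_1=E_1\cap E_2$ and $F_2=E_2\cap E_3$ are non-zero. The generator
$\sig_j$ fixes $F_i$ pointwise unless $j\in\{i,i+1\}$. Conjugating the $A_i$
shows that $\sig_1\sig_2\sig_3F_1=F_2$ and $\sig_3\sig_2\sig_1F_2=F_1$. It
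follows that $\sig_2$ interchanges $F_1$ and $F_2$.

Choose a non-zero $x_1\in F_1$ with $\sig_2^2x_1=ux_1$. Put
$x_0=\sig_1^{-1}x_1$, and $x_i=\sig_ix_{i-1}$ for $2\le i\le n-1$. We claim
that $\sig_j$ fixes $x_i$ unless $j\in\{i,i+1\}$. This is known for $i=1,2$.
For the other $i$ it follows by induction from the commutation relations and
the identities
\begin{gather*}
\sig_ix_{i+1}=\sig_i\sig_{i+1}\sig_ix_{i-1}
=\sig_{i+1}\sig_i\sig_{i+1}x_{i-1}=x_{i+1},\\
\sig_2x_0=\sig_2\sig_1^{-1}\sig_2^{-1}x_2
=\sig_1^{-1}\sig_2^{-1}\sig_1x_2=x_0.
\end{gather*}
The braid $\sig_i\sig_{i+1}$ carries $x_{i-1}$ to $x_i$ and conjugates $\sig_i$
to $\sig_{i+1}$. Hence $\sig_i^2x_{i-1}=ux_{i-1}$ for all $i$, that is,
$\sig_ix_i=ux_{i-1}$. So $x_0,\dots,x_{n-1}$ span $V$, and $E_1$ lies in the
span of $x_0$ and $x_1$.
\end{proof}

\begin{cor}\label{cor:burau}
Let $\varepsilon>0$, and let $n$ be large in terms of $\varepsilon$. Let
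$\rho:B_n\to GL_r(\C)$ be a non-trivial irreducible representation, of any
dimension $r$, whose corank is at most $(2-\varepsilon)r/n$. Then $\rho$ is a
composition factor, of dimension $n-1$ or $n-2$, of a specialization of the
reduced Burau representation.
\end{cor}

\begin{proof}
By \eqref{eq:sharp} with $k=2$, the level is $1$. By Lemma \ref{lem:one} we
have $r\le n$, so the corank is $1$ and $r>1$. Now apply Formanek's
classification of the representations of corank $1$, which was recalled in the
introduction.
\end{proof}

The constant $2$ is best possible, since the Tong--Yang--Ma representation has
relative corank $2/n$.

\section{Actions in which a generator moves few points}

Let $B_n$ act ergodically on a probability space $(X,\mu)$, preserving $\mu$. A
transitive action on a finite set is the basic example. Let $\delta$ be the
measure of the set of points moved by $\sig_1$.

For a system $T$, let $M_T$ be the set of points moved by every $\sig_a$ with
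$a\in T$. The largest $k$ such that $x\in M_T$ for some $k$-system $T$ is an
invariant measurable function of $x$. It is therefore almost everywhere equal
to a constant $\ell$, the \emph{level} of the action.

\begin{lem}\label{lem:lev}
There is an absolute constant $c_2>0$ such that $\delta<c_2$ implies
$\ell\le4\delta n$.
\end{lem}

\begin{proof}
Put $c_1=(80C_1)^{-4}$. Let $1\le k\le\min(\ell,c_1n)$ and
$j=\lceil k/2\rceil$. Let $X_1$ be the set of points moved by at least $j$ of
the generators $\sig_i$. Then $\mu(X_1)\le2n\delta/k$.

Apply Theorem \ref{T:normal} and Lemma \ref{lem:red} to the stabilizer of a
point. We find that almost every $x$ lies in $M_T$ for some normal $k$-system
$T$. If $x\notin X_1$, then $T$ has fewer than $j$ runs of size two, and so at
most $3k/4$ runs. There are at most $C_1^k(n/k)^{3k/4}$ such systems.

Fix one of them. Add to it $N_0\ge n/10$ disjoint standard arcs with free
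endpoints, one from each far block of Section 4. Give each subset $S$ of the
resulting $(N_0+k)$-system a weight: the measure of the set of points moved by
the half twists about exactly the arcs of $S$. This weight depends only on
$|S|$. By Lemma \ref{lem:easy}, part 3),
$$\mu(M_T\setminus X_1)\le4^k\Big/\binom{N_0+k}{k}\le(40k/n)^k.$$
Summing over $T$, we get
$$\mu(X\setminus X_1)\le(40C_1)^k(k/n)^{k/4}\le1/2.$$
Hence $\delta\ge k/(4n)$.

Take $c_2=c_1/8$, and let $\delta<c_2$. If $c_1n\ge1$, then
$k=\lfloor c_1n\rfloor$ violates the last inequality. So $\ell<c_1n$, and we
may take $k=\ell$ unless $\ell=0$. If $c_1n<1$, then $(n-1)\delta<1$. The set
of points fixed by $B_n$ then has positive measure, and $\ell=0$.
\end{proof}

Let $H$ be a subgroup of $B_n$. Call an arc $a$ \emph{active} if
$\sig_a\notin H$. Call a set of marked points a \emph{cover} if it contains an
endpoint of every active arc.

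\begin{lem}\label{lem:cover}
Let $\ell\ge1$ be the largest size of a system of active arcs, and let
$n\ge4\ell+2$. Then covers with at most $2\ell$ points exist, and one of them,
$P(H)$, is contained in all the others.
\end{lem}

\begin{proof}
Let $T$ be an $\ell$-system of active arcs. No arc disjoint from $T$ is active.
We claim that the endpoints of $T$ form a cover.

Suppose that $b$ is an active arc whose endpoints are free for $T$. Apply Lemma
\ref{lem:cross} to the $1$-system $\{b\}$, with $\Lambda$ the union of the arcs
of $T$ and $Q$ the set of points free for $T$. By Lemma \ref{lem:red}, we may
assume that $b$ crosses $T$ at most once. The complement of $T\cup b$ is then
connected. Join each end of $b$ to $\ell$ further free points by paths in this
complement, with disjoint interiors, and thicken. We get disjoint
$(\ell+1)$-discs $\Delta$ and $\Delta'$ that miss $T$, each meeting $b$ in one
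end segment. Both $B(\Delta)$ and $B(\Delta')$ lie in $H$.

There are $\ell+1$ disjoint arcs from the marked points of $\Delta$ to those of
$\Delta'$ that run parallel to $b$ outside the two discs. The braid group of a
disc acts transitively, up to isotopy, on embedded paths from a given boundary
point to a marked point. So each of these arcs is isotopic to the image of $b$
under an element of $B(\Delta)\times B(\Delta')\subseteq H$. All of them are
therefore active, which contradicts the definition of $\ell$. This proves the
claim.

It remains to show that the intersection of two covers $Q$ and $Q'$ with at
most $2\ell$ points is a cover. An active arc with no endpoint in $Q\cap Q'$
has one end in $Q\setminus Q'$ and the other in $Q'\setminus Q$. Split it at a
marked point outside $Q\cup Q'$. One of the new arcs has no endpoint in $Q$,
and the other has none in $Q'$. So neither is active, contrary to Lemma
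\ref{lem:red}.
\end{proof}

Let $B_{m,n-m}$ be the stabilizer in $B_n$ of the set $\{p_1,\dots,p_m\}$. The
half twists about arcs with no endpoint in this set generate a normal subgroup
of $B_{m,n-m}$. Denote the quotient by $\Gamma_m$.

For $n-m\ge2$ the group $\Gamma_m$ is the framed braid group
$\Z^m\rtimes B_m$. Indeed, forgetting the last $n-m$ strings gives a split
surjection $B_{m,n-m}\to B_m$. Its kernel is the braid group on $n-m$ strings
of the disc with $m$ punctures. Killing the half twists in this kernel leaves
the first homology group $\Z^m$ of the punctured disc.

\begin{T}\label{T:act}
There is an absolute constant $c_2>0$ with the following property. Suppose that
$\sig_1$ moves a set of measure $\delta<c_2$ in an ergodic probability measure
preserving action of $B_n$. Then the action is induced from an action of
$B_{m,n-m}$ that factors through $\Gamma_m$, for some $m\le8\delta n$.

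Conversely, in every action induced in this way, $\sig_1$ moves a set of
measure at most $2m/n$.
\end{T}

\begin{proof}
By Lemma \ref{lem:lev}, $\ell\le4\delta n$. If $\ell=0$, the action is trivial
and we take $m=0$. Otherwise $n\ge\ell/(4c_2)\ge4\ell+2$, and Lemma
\ref{lem:cover} applies to the stabilizer $H_x$ of almost every point $x$.

The map $x\mapsto P(H_x)$ is measurable, and it is equivariant because $P(H)$
is canonical. By ergodicity $|P(H_x)|$ is almost everywhere a constant $m$,
with $1\le m\le2\ell$. So the action is induced from the action of $B_{m,n-m}$
on the fibre over $\{p_1,\dots,p_m\}$. By the definition of a cover, the half
twists about arcs with no endpoint in this set act trivially on the fibre.

For the converse, $\sig_1$ acts trivially on the fibre over every $m$-element
set that contains neither $p_1$ nor $p_2$. The remaining fibres have total
measure at most $2m/n$.
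\end{proof}

Applying Theorem \ref{T:act} to finite sets, we obtain the following.

\begin{cor}
Let $B_n$ act primitively on a finite set $X$ with $|X|>1$. If $\sig_1$ moves
fewer than $c_2|X|$ points, then $X$ is the set of $m$-element subsets of
$\{1,\dots,n\}$ for some $m$, and $B_n$ acts through $S_n$.
\end{cor}

\begin{proof}
The action is non-trivial, so $1\le m<n$ in Theorem \ref{T:act}. The fibres of
the equivariant map from $X$ onto the $m$-element subsets form a system of
blocks with more than one block. By primitivity they are single points.
\end{proof}

\end{document}
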